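\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sy}{\mathcal S}
\newcommand{\He}{\mathscr H}
\newcommand{\eH}{\widehat{\mathscr H}}
\newcommand{\pH}{\widehat{\mathscr H}^{+}}
\newcommand{\R}{\mathscr R}
\newcommand{\cinv}{\mathscr R_{1^n}}
\newcommand{\At}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathsf P}
\newcommand{\Dm}{\mathsf D}
\newcommand{\Up}{\mathbf U^{+}}
\newcommand{\BB}{\mathbf B}
\newcommand{\bs}{\mathbf s}
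\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\gd}{\trianglerighteq}
\newcommand{\ld}{\trianglelefteq}
\DeclareMathOperator{\kat}{kat}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Catabolism, cells, and atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak showed that the Garsia--Procesi modules have $u$-analogues that are cellular for the canonical basis of the positive part of the extended affine Hecke algebra of type $A$. He conjectured the same for the atoms of Shimozono--Weyman and of Chen, the latter including his version of the $k$-atoms. We prove these conjectures. The main point is that catabolism is monotone for the order on cells. It follows that every Catalan function of partition weight is the character of a cellular subquotient of the $u$-coinvariants $\cinv$.

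For every skew linking shape we show that the Chen atom is an interval of cells and specializes to the Chen--Haiman module. Every interval of $\cinv$ whose ends have the same shapes and the same difference of degrees is isomorphic to it. We also prove the conjectured duality of the $W$-graph $\cinv$.
\end{abstract}
\maketitle

\section{Introduction}

Let $R=\CC[y_1,\dots,y_n]$. The graded $\Sy_n$-character of $R/(e_1,\dots,e_n)$ is a sum over standard tableaux weighted by cocharge, and several important symmetric functions arise by restricting this sum to a subset. The $\lambda$-catabolizable tableaux give the character of the Garsia--Procesi module $R_\lambda$ \cite{GP}. Variants of catabolism were proposed by Shimozono and Weyman \cite{SW} for parabolic Hall--Littlewood polynomials, by Lapointe, Lascoux, and Morse \cite{LLM} for $k$-Schur functions, and by Chen and Haiman \cite{Ch} for Catalan functions. Such sets of tableaux are called atoms.

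Blasiak \cite{Bl} constructed a $u$-analogue $\cinv$ of the coinvariant ring. It is a module for the positive part $\pH$ of the extended affine Hecke algebra, and its Kazhdan--Lusztig left cells are labeled by standard tableaux. This gives a precise meaning to the question
\begin{center}
Which atoms span subquotients of $\cinv$?
\end{center}
His main theorem \cite[Theorem 7.10]{Bl} shows that the $\lambda$-catabolizable tableaux span a quotient $\R_\lambda$, which specializes to $R_\lambda$. The proof ends with a comparison of ranks taken from the theory at $u=1$. He conjectured analogous statements for the other atoms and checked them for $n\le 6$.

The characters of the atoms are now well understood. Blasiak, Morse, Pun, and Summers \cite{BMPS} showed that $k$-Schur functions are Catalan functions. Blasiak, Morse, and Pun \cite{BMP} matched Catalan functions with generalized Demazure crystals and proved a catabolism formula for them, which settled the character conjecture of \cite{SW}. Kato realized Catalan functions geometrically \cite{Ka1}. In \cite{Ka2} he gave a criterion for the resulting modules to have simple socle and identified the $k$-Schur case with Chen's module. These works do not treat the Kazhdan--Lusztig basis, and to our knowledge the conjectures on cells have remained open.

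We prove them here. After preliminaries in \S\ref{s:basic}, we show in \S\ref{s:cat} that each step of catabolism is an isomorphism or a monotone map for an order that extends the order on cells. Hence every atom defined by the catabolism of \cite{BMP} spans a cellular submodule of $\R_\lambda$ (Theorem \ref{t:cellular}). The argument uses no input from $u=1$, and it reproves the description of the cells of $\R_\lambda$. In \S\ref{s:dem} we show that the characters of these submodules are the Catalan functions, and that each of these atoms is an intersection of Shimozono--Weyman atoms. The second fact reconciles the catabolism of \cite{BMP} with Chen's.

In \S\ref{s:chen} we show that a Chen atom is generated by a single cell. In \S\ref{s:dual} we prove the duality of \cite[Conjecture 8.1]{Bl}. Together with \S\ref{s:cat} it gives the conjecture of \cite[\S9.7]{Bl} that Shimozono--Weyman atoms are cellular, for rows and for columns. Finally, Theorem \ref{t:main} proves all parts of the two conjectures on Chen atoms in \cite[\S9.8]{Bl}. The hardest part is that all the expected copies of an atom are isomorphic as modules with basis. Its proof combines
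\begin{itemize}
\item the compatibility of the atoms with the canonical basis of $U_u^+(\widehat{\mathfrak{sl}}_N)$,
\item the duality of \S\ref{s:dual},
\item the simple head theorem of Kang, Kashiwara, Kim, and Oh \cite{KKKO}.
\end{itemize}

We do not address the conjectural filtration of the whole affine Hecke algebra in \cite[\S9.4]{Bl}; see Kim and Pylyavskyy \cite{KP} for its combinatorial side. By a $k$-atom we mean the Chen atom of \cite[\S9.9]{Bl}, and we do not compare it with the original construction in \cite{LLM}.

\section{Canonical bases, cells, and tabloids}\label{s:basic}

\subsection{}
We use the conventions of \cite{Bl}. Let $A=\ZZ[u^{\pm1}]$ and $A_+=\NN[u^{\pm1}]$. The extended affine Hecke algebra $\eH$ is generated by $\He=\langle T_1,\dots,T_{n-1}\rangle$ and $\pi^{\pm1}$, where $(T_i-u)(T_i+u^{-1})=0$ and $\pi T_i=T_{i+1}\pi$. Its subalgebra $\pH$, generated by $\He$ and $\pi$, is graded by $\deg\pi=1$. The canonical basis $\{C'_w\}$ has structure constants in $A_+$. Put $C'_i=T_i+u^{-1}$ and $e^+=C'_{w_0}$. We extend scalars to $\QQ(u)$ when convenient. We write $[c]x$ for the coefficient of a basis vector $c$ in $x$, and say that $c$ \emph{occurs} in $x$ if it is nonzero.

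Let $M_n=\pH e^+$. Its canonical basis is indexed by the affine words $w=n\beta+v$, where $\beta\in\NN^n$ and $v$ is the standardization of $\beta$. Write $c_\beta=C'_w$ and $m_\beta=T_{ww_0}e^+$, and put $\pi\beta=(\beta_n+1,\beta_1,\dots,\beta_{n-1})$. Then $\pi c_\beta=c_{\pi\beta}$ and
\begin{equation}\label{e:std}
\pi m_\beta=m_{\pi\beta},\qquad
T_im_\beta=m_{s_i\beta}\ \text{ if }\beta_i>\beta_{i+1},\qquad
T_im_\beta=um_\beta\ \text{ if }\beta_i=\beta_{i+1}.
\end{equation}
The vector $c_\beta$ is the unique bar-invariant element of $m_\beta+\sum_\gamma u^{-1}\ZZ[u^{-1}]m_\gamma$. Let $L(\beta)=\{i:\beta_i\le\beta_{i+1}\}$. Then $C'_ic_\beta=[2]c_\beta$ if $i\in L(\beta)$. Otherwise $C'_ic_\beta=\sum_{i\in L(\gamma)}\mu(\gamma,\beta)c_\gamma$, with $\mu(\gamma,\beta)\in\NN$.

The left cells of $M_n$ are labeled by the semistandard tableaux with $n$ entries in $\NN$, and $c_\beta$ lies in the cell of the insertion tableau $\PP(\beta)$. The degree of a cell is the sum of its entries. All cells of shape $\lambda$ afford the same irreducible $\He$-module with basis, $V_\lambda$. Write $S\le T$ if a vector of the cell $S$ occurs in $\pH c$ for some $c$ in the cell $T$. Cellular subquotients correspond to convex sets of cells, and $[P,Q]$ denotes the one spanned by the cells between $P$ and $Q$. This is $\At^{\mathrm{csq}}_{Q,P}$ in \cite{Bl}.

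Let $G_\lambda$ be the tableau with $\lambda_i$ entries $i-1$ in row $i$. It has degree $n(\lambda)=\sum(i-1)\lambda_i$. The quotient $\R_\lambda$ of $M_n$ is spanned by the cells $T\ge G_\lambda$. It is a quotient of $\cinv$, whose cells are the cocharge labelings of the standard tableaux.

\subsection{}
Fix an integer $N$ that is large compared with all other data. A \emph{tabloid} is a sequence $\bt=(t_1,\dots,t_N)$ of weakly increasing words in $\NN$, called rows. Its weight is $\alpha=(|t_1|,\dots,|t_N|)$. Tableaux are tabloids. Let $c_\bt$ be the basis vector of $M_n$ indexed by the word $t_N\cdots t_1$. Let $M^\alpha\subseteq M_n$ be the span of the $c_\bt$ of weight $\alpha$, and let $\mathbf M_n$ be the external direct sum of the $M^\alpha$. A cellular subquotient $Z$ of $M_n$ gives a subquotient $\mathbf Z$ of $\mathbf M_n$ in the same way. We recover $Z$ as the weight space of weight $\omega=(1^n,0,\dots,0)$.

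For $x\in M^\alpha$, $1\le j<N$, and $p=\alpha_N+\dots+\alpha_{j+1}$, put
\begin{gather*}
E_jx=\sum_{k=0}^{\alpha_j}u^{k-\alpha_j}T_{p+k-1}\cdots T_p\,x,\qquad
F_jx=\sum_{k=0}^{\alpha_{j+1}}u^{k-\alpha_{j+1}}T_{p-k+1}\cdots T_p\,x,\\
E_0x=\sum_{k=0}^{\alpha_N}u^{k-\alpha_N}T_k\cdots T_1\pi x .
\end{gather*}
The $k$-th term of each sum has $k$ factors $T$. On weights, $E_j$ moves a box from row $j+1$ to row $j$, $F_j$ moves one back, and $E_0$ moves a box from row $1$ to row $N$. An operator is zero if the row losing a box is empty. The map $\tau x=\pi^{\alpha_1}x$ sends $c_\bt$ to $c_{(t_2,\dots,t_N,t_1+1)}$, and $\tau E_j=E_{j-1}\tau$ for $j\in\ZZ/N$.

We need the following facts from affine Schur--Weyl duality; see \cite{L4} and \cite[\S\S2--3]{SV}.

\begin{proposition}\label{p:SW}
\begin{enumerate}
\item[(a)] The $E_j$ and $F_j$ satisfy the relations of the Chevalley generators of $U_u(\widehat{\mathfrak{sl}}_N)$. They commute with the bar involution, their divided powers preserve $\mathbf M_n$, and their matrix entries lie in $A_+$.
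\item[(b)] The $c_\bt$ form a lower global basis for $U_u(\mathfrak{sl}_N)$. In particular $c_{\te_j\bt}$ occurs in $E_jc_\bt$, $c_{\tf_j\bt}$ occurs in $F_jc_\bt$, and $c_\bt$ occurs in no vector $F_jx$ if $\te_j\bt=0$.
\end{enumerate}
\end{proposition}

The crystal in (b) is the usual one. List the entries of $t_j$ and $t_{j+1}$ in increasing order, with equal entries from $t_{j+1}$ first, and regard them as left and right parentheses respectively. Then $\te_j$ moves the rightmost unmatched right parenthesis to $t_j$.

For an interval $J$ of rows, let $\PP_J\bt$ be the result of replacing these rows by the insertion tableau of their word. It is the highest weight element of the component of $\bt$ for the colors $j$ with $j,j+1\in J$. Put $\PP_d=\PP_{[d,N]}$ and $\PP=\PP_1$.

\subsection{}
Write $\bs\preceq\bt$ if $c_\bs$ occurs in $E_{j_1}\cdots E_{j_k}c_\bt$ for some $j_1,\dots,j_k\in\ZZ/N$. By positivity this is a partial order.

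\begin{lemma}\label{l:sort}
\begin{enumerate}
\item[(a)] $\PP_J\bt\preceq\bt$.
\item[(b)] If $\bs\preceq\bt$, then $\PP_J\bs\preceq\PP_J\bt$.
\item[(c)] For tableaux, $S\preceq T$ if and only if $S\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Proposition \ref{p:SW}(b). For (b), pass from $\PP_J\bt$ to $\bt$, then to $\bs$, then to $\PP_J\bs$. By positivity, $c_{\PP_J\bs}$ occurs in $Xc_{\PP_J\bt}$ for a monomial $X$ in the $E_i$ and in the $F_j$ with $j,j+1\in J$. Rewrite $X$ as a combination of monomials in which every $F_j$ is on the left. Those that contain an $F_j$ do not contribute to $c_{\PP_J\bs}$, by Proposition \ref{p:SW}(b). So some monomial in the $E_i$ does.

The $E_j$ act through $\pH$, so $S\preceq T$ implies $S\le T$. Conversely, on $M^\omega=M_n$ we have
\[
C'_{n-j}=F_jE_j,\qquad \pi=(E_nE_{n+1}\cdots E_{N-1})(E_{n-1}\cdots E_1)E_0 .
\]
So if $S\le T$, then $c_S$ occurs in $Xc_T$ for a monomial $X$ in the $E_i$ and $F_j$. The argument for (b) gives $S\preceq T$.
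\end{proof}

\section{Catabolism and cells}\label{s:cat}

\subsection{}
Define $\rho:M_n\to M_{n-1}$ by $\rho(m_{0\beta})=m_\beta$ and $\rho(m_\gamma)=0$ for $\gamma_1>0$. It maps $M^\alpha$ to the weight space with one box fewer in row $N$; if $\alpha_N=0$, we define it to be zero on this summand. Stability statements like the first assertion below appear in Knop \cite{Kn}.

\begin{lemma}\label{l:rho}
We have $\rho(c_{0\beta})=c_\beta$, and $\rho(c_\gamma)=0$ for $\gamma_1>0$. The map $\rho:\mathbf M_n\to\mathbf M_{n-1}$ commutes with every $E_j$.
\end{lemma}

\begin{proof}
The kernel of $\rho$ on $M_n$ is $\pi M_n$, which is spanned by the $c_\gamma$ with $\gamma_1>0$. The case $n=1$ is trivial. For $n\ge2$, \eqref{e:std} gives
\begin{equation}\label{e:rho}
\rho\pi=0,\qquad \rho T_{i+1}=T_i\rho\quad(i\ge1),\qquad \rho T_1\pi=\pi\rho .
\end{equation}
Hence $M_n$ is spanned by $\pi M_n$ and the vectors obtained from $m_0$ by the bar-invariant operators $C'_2,\dots,C'_{n-1},C'_1\pi$. These operators correspond under $\rho$ to $C'_1,\dots,C'_{n-2},\pi$. So $\rho$ commutes with the bar involution, and $\rho(c_{0\beta})=c_\beta$ follows from the characterization of $c_\beta$.

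Now apply \eqref{e:rho} to the formulas for the $E_j$. For $j\ne0$, both $\rho E_j$ and $E_j\rho$ vanish if row $N$ is empty in the target of $E_j$. Otherwise $p\ge2$, and $\rho$ lowers the index of each $T$ by one. For $j=0$ the term $k=0$ is killed, and the other terms give the formula for $E_0$ with $\alpha_N-1$ in place of $\alpha_N$.
\end{proof}

Call a tabloid \emph{$m$-reducible} if its first row has at least $m$ zeros and its other rows have none. For such a tabloid put
\[
\kat_m(0^mr,t_2,\dots,t_N)=(t_2-1,\dots,t_N-1,r).
\]

\begin{proposition}\label{p:kat}
The $0$-reducible tabloids form a lower set for $\preceq$, and the $m$-reducible tabloids form an upper set inside it. The map $\kat_m$ is an isomorphism from the subquotient they span onto $\mathbf M_{n-m}$, taking $E_j$ to $E_{j-1}$. In particular it is an isomorphism of posets.
\end{proposition}

\begin{proof}
The $0$-reducible tabloids span the image of $\tau^{N-1}$, and $\kat_m=\rho^m\tau^{1-N}$. Apply Lemma \ref{l:rho}.
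\end{proof}

\subsection{}
Let $\lambda$ be a partition of $n$ with $\ell$ parts, and let $\bd=(d_1,\dots,d_\ell)$ be a sequence of positive integers. Write $\lambda_{>r}$ and $\bd_{>r}$ for the sequences with their first $r$ terms removed. The next definition is the katabolism of \cite[Definition 2.15]{BMP}, written for cocharge labels.

\begin{definition}
Put $K_i=\PP_{d_i}\circ\kat_{\lambda_i}$. Let $X(\lambda,\bd)$ be the set of tabloids of size $n$ on which $K_\ell\cdots K_1$ is defined. The \emph{atom} $\At(\lambda,\bd)$ is the set of tableaux in $X(\lambda,\bd)$.
\end{definition}

Let $\G_\lambda=\{\bt:\bt\succeq G_\lambda\}$. Since $\PP_JG_\lambda=G_\lambda$, Lemma \ref{l:sort} shows that $\bt\in\G_\lambda$ if and only if $\PP_J\bt\in\G_\lambda$. Thus $\G_\lambda$ indexes the basis of the quotient $\mathbf R_\lambda$ of $\mathbf M_n$ attached to $\R_\lambda$.

\begin{theorem}\label{t:cellular}
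For all $\lambda$ and $\bd$, the set $X(\lambda,\bd)$ is a lower set of $\G_\lambda$, and $\At(\lambda,\bd)$ spans a cellular submodule of $\R_\lambda$. If $\bd=(1,\dots,1)$, this submodule is all of $\R_\lambda$.
\end{theorem}

\begin{proof}
Induct on $\ell$. By Lemma \ref{l:sort}(b), $\PP_{d_1}^{-1}X(\lambda_{>1},\bd_{>1})$ is a lower set of $\G_{\lambda_{>1}}$. We have $\kat_{\lambda_1}G_\lambda=G_{\lambda_{>1}}$. So by Proposition \ref{p:kat}, $\kat_{\lambda_1}^{-1}$ is a poset isomorphism from $\G_{\lambda_{>1}}$ onto the set of $0$-reducible elements of $\G_\lambda$, which is a lower set of $\G_\lambda$. Hence
\begin{equation}\label{e:rec}
X(\lambda,\bd)=\kat_{\lambda_1}^{-1}\PP_{d_1}^{-1}X(\lambda_{>1},\bd_{>1})
\end{equation}
is a lower set of $\G_\lambda$. By Lemma \ref{l:sort}(c) its tableaux span a submodule of $\R_\lambda$. Every tableau is $0$-reducible, so the last assertion follows by the same induction.
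\end{proof}

\subsection{}\label{ss:SW}
If $2\le a\le b$, then $\kat_m\PP_{[a,b]}=\PP_{[a-1,b-1]}\kat_m$ as partial maps. Put $\kat^{(r)}=\kat_{\lambda_r}\cdots\kat_{\lambda_1}$. It follows that if $d_i\ge r+1-i$ for all $i\le r$, then
\begin{equation}\label{e:comm}
K_r\cdots K_1=\sigma_r\kat^{(r)},\qquad
\sigma_r=\PP_{[d_r,N]}\PP_{[d_{r-1}-1,N-1]}\cdots\PP_{[d_1-r+1,N-r+1]} .
\end{equation}

Let $\eta$ be a composition of $\ell$, and put $r=\eta_1$. The row catabolism of \cite[\S5.3]{Bl} requires an affine tableau to agree with $G_\lambda$ on the first $r$ rows of $\lambda$. It deletes these entries, rotates the rest of the first $r$ rows to the front of the reading word, and continues with the next part of $\eta$. Column catabolism does the same with the columns of a dual Garnir tableau, rotating in the opposite direction.

Catabolizable affine tableaux of either kind are cocharge labelings of standard tableaux. Indeed, the cocharge rule says that $k+1$ has the same label as $k$ if it lies to the right of $k$, and the next label otherwise. The rule is preserved by Knuth moves and rotations, so by induction it holds among the surviving letters. It clearly holds among the deleted letters. It also holds for the last deleted letter and the first surviving letter. The label of the latter after catabolism is prescribed, and it is rotated exactly when it lies to the right (for rows) or to the left (for columns) of the former. So the two notions are the row and column catabolizability of standard tableaux, and transposition exchanges them.

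In our labels, the first row condition says that row $i\le r$ of $T$ begins with $\lambda_i$ entries $i-1$ and that no other entry is less than $r-1$. This means that $\kat^{(r)}T$ is defined. The catabolism of $T$ is then $\PP\kat^{(r)}T$, up to a shift of labels. By \eqref{e:comm}, the Shimozono--Weyman row atom is therefore
\[
\At^{\mathrm{SWr}}_{G_\lambda,\eta}=\At(\lambda,\bd^\eta),\qquad
\bd^\eta=(\eta_1,\eta_1-1,\dots,1,\ \eta_2,\eta_2-1,\dots,1,\ \dots).
\]

\begin{corollary}\label{c:SW}
Every Shimozono--Weyman row atom spans a cellular submodule of $\R_\lambda$.
\end{corollary}

\section{Characters and intersections of atoms}\label{s:dem}

The recursion \eqref{e:rec} has the same form as the one for the DARK crystals of \cite{BMP}. Following that paper, we compare it with Demazure crystals.

\subsection{}
Let $\mathcal B$ be the set of tabloids of a given size with entries in $\ZZ$. Setting $\te_0=\tau^{-1}\te_{N-1}\tau$ makes it an $\widehat{\mathfrak{sl}}_N$-crystal. Its rank two restrictions are regular, because any two colors can be rotated away from $0$.

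A \emph{$k$-arrow} is an arrow $\bt\to\te_j\bt$ with $j\ne0$ or $\varepsilon_0(\bt)>k$. These are the arrows of $\mathsf u_{k\Lambda_0}\otimes\mathcal B$ in $B(k\Lambda_0)\otimes\mathcal B$, where $\mathsf u_\Lambda$ is the highest weight element of $B(\Lambda)$. Call a finite set $X\subseteq\mathcal B$ \emph{$k$-Demazure} if every component that meets $\mathsf u_{k\Lambda_0}\otimes X$ is a highest weight crystal $B(\Lambda)$ and meets it in a Demazure crystal $B_w(\Lambda)$.

Write $\mathcal F_jX$ for the closure of $X$ under $\tf_j$. We use the following facts.
\begin{itemize}
\item $\mathcal F_jB_w(\Lambda)=B_{\max(w,s_jw)}(\Lambda)$, and $\mathcal F_j$ acts on characters by the Demazure operator $\Dm_j$ \cite{K1}.
\item For $b\in B(\Lambda)$ there is an affine permutation $v$ such that $b\in B_w(\Lambda)$ if and only if $v\le w$ \cite{Li}.
\item $\mathsf u_{\Lambda'}\otimes B_w(\Lambda)$ is a disjoint union of Demazure crystals \cite{Jo,LaLM}. So a $k$-Demazure set is $k'$-Demazure for $k'\ge k$.
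\item If the rank two restrictions of a crystal are regular and all $\te_j$ kill $b$, then the component of $b$ is $B(\wt b)$; see \cite[\S2.4]{KMN}. Indeed, an isomorphism from $\mathcal F_{j_r}\cdots\mathcal F_{j_1}\{b\}$ to a Demazure crystal extends to its closure under $\tf_i$, one $\{i,j\}$-component at a time.
\end{itemize}

\begin{lemma}\label{l:arrows}
Let $\bs=\kat_m^{-1}\bt$. There is an $m$-arrow of color $j$ out of $\bs$ if and only if there is one of color $j-1$ out of $\bt$, and their targets correspond under $\kat_m$. Moreover, $\langle h_j,m\Lambda_0+\wt\bs\rangle=\langle h_{j-1},m\Lambda_0+\wt\bt\rangle$.
\end{lemma}

\begin{proof}
We have $\bs=(0^mt_N,t_1+1,\dots,t_{N-1}+1)$. For $j\ne0,1$ the two strings of parentheses agree. For $j=1$ the string of $\bs$ has $m$ extra left parentheses at its left end. So $\te_1\bs\ne0$ exactly when $\varepsilon_0(\bt)>m$, and the same entry moves. For $j=0$ it has $m$ extra right parentheses at its left end. So $\varepsilon_0(\bs)=\varepsilon_{N-1}(\bt)+m$, and again the same entry moves. The formula for the weights is immediate.
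\end{proof}

By Lemma \ref{l:arrows} and the last fact, $\kat_m^{-1}$ preserves the property of being $m$-Demazure. On sets closed under the $\te_j$ with $j\ne0$, the operation $\PP_J^{-1}$ is a product of the $\mathcal F_j$. So \eqref{e:rec} gives the following by induction.

\begin{proposition}\label{p:dem}
The set $X(\lambda,\bd)$, and every set obtained from it by operations $\PP_J^{-1}$, is $k$-Demazure for all $k\ge\lambda_1$.
\end{proposition}

\subsection{}
For the rest of this section assume $d_{i+1}\ge d_i-1$ for all $i$. Then $\Psi=\{(i,j):i\le\ell,\ i+d_i\le j\le N\}$ is a root ideal. Let $H(\Psi;\lambda)$ be its Catalan function, with $\lambda$ padded by zeros. Every Catalan function of partition weight has this form.

\begin{theorem}\label{t:char}
We have $\sum_{T\in\At(\lambda,\bd)}q^{\,n(\lambda)-\deg T}s_{\sh(T)}=H(\Psi;\lambda)$.
\end{theorem}

\begin{proof}
Weight a tabloid of $\G_\lambda$ by $q^{\,n(\lambda)-\deg\bt}x^{\wt\bt}$. The left side is the generating function of $\PP^{-1}X(\lambda,\bd)$. The map $\kat_m^{-1}$ acts on generating functions by $x_1^m\Phi$, where $\Phi(x_i)=x_{i+1}$ for $i<N$ and $\Phi(x_N)=qx_1$. By Proposition \ref{p:dem}, $\PP_J^{-1}$ acts by the Demazure operator $\Dm_J$ of the longest permutation of $J$. So the left side is
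\[
\Dm_{[1,N]}\,x_1^{\lambda_1}\Phi\,\Dm_{[d_1,N]}\,x_1^{\lambda_2}\Phi\cdots\Dm_{[d_{\ell-1},N]}\,x_1^{\lambda_\ell}.
\]
By \cite[Theorem 2.3]{BMP}, $H(\Psi;\lambda)$ is the same expression with $\Dm_{N-1}\cdots\Dm_{d_i}$ in place of each $\Dm_{[d_i,N]}$. To compare them, work from right to left and write $\Dm_{[d_i,N]}=\Dm_{[d_i,N-1]}\Dm_{N-1}\cdots\Dm_{d_i}$. The first factor passes $x_1^{\lambda_i}\Phi$ and becomes $\Dm_{[d_i+1,N]}$. The preceding operator absorbs it because $d_i+1\ge d_{i-1}$.
\end{proof}

\begin{theorem}\label{t:cap}
We have $\At(\lambda,\bd)=\bigcap_\eta\At(\lambda,\bd^\eta)$. The intersection is over the compositions $\eta$ of $\ell$ in which a part beginning at position $i$ is at most $d_i$.
\end{theorem}

\begin{proof}
Let $D=\min(d_1,\ell)$ and $X_r=X(\lambda_{>r},\bd_{>r})$. By induction on $\ell$ it is enough to prove that a tableau $T$ lies in $X_0$ if and only if, for every $r\in[1,D]$, the tabloid $\bt_r=\kat^{(r)}T$ is defined and $\PP\bt_r\in X_r$.

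Put $Y_r=\sigma_r^{-1}X_r$. By \eqref{e:comm}, $T\in X_0$ if and only if $\bt_r$ is defined and lies in $Y_r$. Since $X_r$ is stable under $\PP$ and $\PP\sigma_r=\PP$, the conditions are necessary.

Conversely, suppose they hold. Then $\PP\bt_r\in Y_r$, because $\sigma_r$ fixes tableaux. If $D=\ell$, then $\bt_D$ is empty and we are done. So let $D=d_1$ and $k=\lambda_D$. The set $Y_D$ is $k$-Demazure. It is stable under $\tf_j$ for $j\in I=\{1,\dots,N-D\}$, because the rightmost factor of $\sigma_D$ is $\PP_{[1,N-D+1]}$.

For each $r$, a path of arrows of nonzero colors joins $\bt_r$ to $\PP\bt_r$. Apply $\kat_{\lambda_{r+1}},\dots,\kat_{\lambda_D}$ to it, using Lemma \ref{l:arrows} and the fact that an $m$-arrow is an $m'$-arrow for $m'\le m$. By the commutation used in \eqref{e:comm}, these maps carry $Y_r$ into $Y_D$. We obtain a path of $k$-arrows from $\bt_D$ to $Y_D$ that avoids the color $r-D$. As $r$ varies, $r-D$ runs through all colors outside $I$.

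Thus $b=\mathsf u_{k\Lambda_0}\otimes\bt_D$ lies in a component $B(\Lambda)$ that meets $\mathsf u_{k\Lambda_0}\otimes Y_D$ in some $B_w(\Lambda)$. Take $w$ maximal in its coset of the stabilizer of $\Lambda$. Then $w$ is maximal in $W_Iw$. Let $v$ be attached to $b$ as above, and let $W_{\hat\jmath}$ be the finite group generated by all simple reflections except $s_j$. The paths show that $W_{\hat\jmath}\,v\le W_{\hat\jmath}\,w$ for every $j\notin I$. Deodhar's criterion \cite[Theorem 2.6.1]{BB} says that this implies $W_Iv\le W_Iw$. Hence $v\le w$, so $\bt_D\in Y_D$.
\end{proof}

\section{Chen atoms}\label{s:chen}

\subsection{}\label{ss:data}
From now on $\bd$ is weakly increasing. Put $d_r=d_\ell$ and $\lambda_r=0$ for $r>\ell$, and let $h(r)=r+d_r$. Then $h$ is strictly increasing. Let $r_1<r_2<\cdots$ be the positive integers outside its image, and define
\[
\Theta_r=\sum_{p\ge0}\lambda_{h^p(r)},\qquad \mu_i=\Theta_{r_i},\qquad \delta=\sum_{r\ge1}\Theta_{h(r)} .
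\]
Both $\Theta$ and $\mu$ are partitions, and $|\mu|=n$.

A skew shape $\theta=\Theta/\nu$ \emph{links} $\lambda$ to $\mu$ if its row lengths are $\lambda$ and its column lengths are $\mu'$. Every such shape arises from data as above. Take $d_r=\mu'_{\nu_r}$ if $\nu_r>0$, and $d_r=\ell$ otherwise. If $\nu_r=c>0$, then $\nu'_{c+1}<r\le\nu'_c$. Adding $\mu'_{c+1}\le d_r=\mu'_c$ gives $\Theta'_{c+1}<h(r)\le\Theta'_c$. So $\Theta_{h(r)}=\nu_r$ for all $r$. The formulas above therefore recover $\Theta$ and $\mu$, and $\delta=|\nu|$. For this $\bd$, the intersection in Theorem \ref{t:cap} is by definition the \emph{Chen atom} of $\theta$ \cite[\S9.8]{Bl}.

The next lemma is due to Chen \cite{Ch}. We include a proof.

\begin{lemma}\label{l:chen}
Let $\tilde\mu\gd\mu$, $\tilde\lambda\ld\lambda$, and $e\le\delta$. The space of $\Sy_{\tilde\lambda'}$-anti-invariants in $R_e\otimes\Ind_{\Sy_{\tilde\mu}}^{\Sy_n}\CC$ is zero unless $(\tilde\mu,\tilde\lambda,e)=(\mu,\lambda,\delta)$. In that case it is one-dimensional.
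\end{lemma}

\begin{proof}
The dimension counts the sets $Z$ of $n$ triples $(i,j,p)$, with $p\in\NN$, whose first coordinates have content $\tilde\mu$, whose second coordinates have content $\tilde\lambda'$, and whose third coordinates sum to $e$. For $(\mu,\lambda,\delta)$ one such set is $Z_0=\{(i,j,p):h^p(r_i)\le\lambda'_j\}$.

Extend $h$ piecewise linearly to $[1,\infty)$. Choose an increasing bijection $F:[1,h(1))\to[0,1)$, and extend it by $F(h(x))=F(x)+1$. Put $a_i=F(r_i)$ and $b_j=F(\lambda'_j+\frac12)$. Then $p+a_i-b_j$ is negative on $Z_0$ and positive elsewhere. Its sum over $Z$ is therefore at least its sum over $Z_0$, with equality only if $Z=Z_0$. This reads
\[
e-\delta\ \ge\ \sum_i a_i(\mu_i-\tilde\mu_i)+\sum_jb_j(\tilde\lambda'_j-\lambda'_j).
\]
The right side is nonnegative, since $a$ increases and $b$ weakly decreases. So equality holds and $Z=Z_0$.
\end{proof}

Multiplicities of irreducibles are unchanged by specialization. So the lemma also holds over $\QQ(u)$, with $\pH_e\otimes_\He-$ in place of $R_e\otimes-$.

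\begin{corollary}\label{c:linked}
Suppose $P\le Q$, $\sh(Q)\gd\mu$, $\sh(P)\ld\lambda$, and $\deg P-\deg Q\le\delta$. Then the last three relations are equalities.
\end{corollary}

\begin{proof}
Let $\beta$ be the row word of $Q$ and $\gamma$ the column word of $P$. By positivity the functional $x\mapsto[c_\gamma]xc_\beta$ on $\pH$ is nonzero. The vector $c_\beta$ is invariant for the Young subalgebra of the rows of $Q$. The functional $[c_\gamma]$ kills the image of $C'_i$ whenever positions $i,i+1$ belong to one column of $P$. Apply Lemma \ref{l:chen}.
\end{proof}

We call a pair $(Q,P)$ as in the corollary \emph{linked}. We write $v_Q$ for the basis vector of the lowest weight tabloid in the crystal component of $Q$.

\subsection{}
Let $\Up$ be the positive part of $U_u(\widehat{\mathfrak{sl}}_N)$ and $\BB$ its canonical basis. A linear map is \emph{based} if it sends basis vectors to basis vectors or to zero, and never sends two of them to the same nonzero vector. A basis vector $v$ of a subquotient $\mathbf Z$ is \emph{good} if the map $\Up\to\mathbf Z$, $x\mapsto xv$, is based. The argument for the next lemma is modeled on Kashiwara's \cite{K2}; compare the lemma in \cite[\S3.2]{SV}.

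\begin{lemma}\label{l:good}
Let $v\in\mathbf R_\lambda$ be good of weight $\alpha$. Suppose $E_jv=0$ for some $j\ne0$, and put $m=\alpha_j-\alpha_{j+1}$. Then $v'=F_j^{(m)}v$ is good, and $v=E_j^{(m)}v'$.
\end{lemma}

\begin{proof}
The last identity is standard $\mathfrak{sl}_2$ theory. Let $Y$ be an integrable lowest weight module with lowest vector $y$, whose weight is $-m$ on $h_j$ and very negative on the other simple coroots. Since $\mathbf R_\lambda$ has finite rank, $\phi(xy)=xv'$ defines a $\Up$-linear map $\phi:Y\to\mathbf R_\lambda$. It preserves the integral forms and commutes with the bar involutions. It commutes with $F_j$ because $F_jv'=0$. The canonical basis of $Y$ consists of the nonzero $by$ with $b\in\BB$, so we must show that $\phi$ is based.

By \cite[Theorem 14.3.2]{L3}, the nonzero vectors $bE_j^{(m)}y$ are distinct canonical basis vectors. They span $Y'=\Up E_j^{(m)}y$, and $\phi$ sends them to the vectors $bv$. So $\phi$ is based on $Y'$.

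The space $\sum_kF_j^kY'$ is $\Up$-stable and contains $y$, so it equals $Y$. Both $Y'$ and $F_jY$ are spanned by canonical basis vectors. Hence $Y'$ contains the top of every $j$-string, and the crystal lattice of $Y$ is generated from that of $Y'$ by $\tf_j$. Since $\phi$ commutes with the Kashiwara operators $\te_j$ and $\tf_j$, it preserves crystal lattices and induces a based map of crystals. By the characterization of global bases, $\phi$ is based.
\end{proof}

\begin{theorem}\label{t:cyclic}
There is a tableau $U$ such that $(U,G_\lambda)$ is linked and $\At(\lambda,\bd)$ is the set of cells of $X=[G_\lambda,U]$. The vector $v_U$ is good and generates $\mathbf X$ over $\Up$.
\end{theorem}

\begin{proof}
We prove the following by induction on $\ell$, the case $\ell=0$ being trivial.
\begin{itemize}
\item[$(*)$] For $d\le d_1$, the span of $\PP_d^{-1}X(\lambda,\bd)$ in $\mathbf R_\lambda$ is generated by a good vector of degree $n(\lambda)-\delta$. Its weight is $\mu$ with the entries in positions $d,\dots,N$ reversed.
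\end{itemize}
Let $\hat\mu$ and $\hat\delta$ be attached to $(\lambda_{>1},\bd_{>1})$. As $h(2)>h(1)$, the partition $\hat\mu$ begins with $\Theta_2,\dots,\Theta_{h(1)}$. We obtain $\mu$ from it by deleting $\hat\mu_{d_1}=\Theta_{h(1)}$ and placing $\Theta_1=\lambda_1+\Theta_{h(1)}$ in front. Also $\delta=\hat\delta+\Theta_{h(1)}$.

Apply $(*)$ to $(\lambda_{>1},\bd_{>1})$ with $d=d_1\le d_2$, and then apply $\kat_{\lambda_1}^{-1}$. The basis $\BB$ is invariant under rotation of the Dynkin diagram. So Proposition \ref{p:kat} gives a good generator $v$ of the span of $X(\lambda,\bd)$. It has degree $n(\lambda)-\delta$, and its weight $\alpha$ is a permutation of $\mu$ beginning with $\mu_1,\dots,\mu_{d_1}$.

By Corollary \ref{c:linked}, no tabloid of $\G_\lambda$ in this degree has a weight whose decreasing rearrangement strictly dominates $\mu$. So for $j\ne0$ we have $E_jv=0$ if $\alpha_j\ge\alpha_{j+1}$, and $F_jv=0$ if $\alpha_j\le\alpha_{j+1}$. We may therefore apply Lemma \ref{l:good} repeatedly, with $j\ge d$, until we reach a good vector $v'$ of the weight in $(*)$.

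The module $\Up v'$ is spanned by basis vectors and contains $X(\lambda,\bd)$. It is stable under $F_j$ for $j\ge d$, since these kill $v'$. So it contains $\PP_d^{-1}X(\lambda,\bd)$. The reverse inclusion holds because this set is a lower set containing $v'$. This proves $(*)$.

Now take $d=1$, and let $U$ be the cell of $v'$. By Corollary \ref{c:linked} it has shape $\mu$, so $v'=v_U$. Every cell of $\At(\lambda,\bd)$ lies below $U$, and Theorem \ref{t:cellular} completes the proof.
\end{proof}

\begin{example}
Let $\lambda=(3,2,1)$ and $\bd=(1,3,3)$. Then $\Theta=(5,2,1)$, $\mu=(5,1)$, and $\delta=2$. With rows separated by slashes, the atom consists of
\[
U=00001/1,\qquad 0001/11,\qquad 0000/1/2,\qquad G_\lambda=000/11/2 .
\]
Each is sent to $G_{(2,1)}$ by $\PP\kat_3$. The character is $q^2s_{51}+q(s_{42}+s_{411})+s_{321}$.
\end{example}

\section{A duality in $\cinv$}\label{s:dual}

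Let $D\subset\NN^n$ be the set of cocharge labelings of standard words. If $\beta$ labels a word, let $\beta^\vee$ label its reverse. This involution commutes with Knuth moves and transposes the shapes of cells. It satisfies $|\beta|+|\beta^\vee|=\binom n2$, and $i\in L(\beta)$ if and only if $n-i\notin L(\beta^\vee)$. If $\beta,\pi\beta\in D$, then $(\pi\beta)^\vee=\pi^{-1}\beta^\vee$. Any two elements of $D$ are connected by Knuth moves and such rotations. See \cite[\S\S6, 8]{Bl}.

The next theorem is close in spirit to the inversion formula for periodic polynomials \cite{L1}. We prove it by Lusztig's method of almost orthonormal bases \cite[Chapter 14]{L3}.

\begin{theorem}\label{t:dual}
If $\beta,\gamma\in D$ and $L(\gamma)\not\subseteq L(\beta)$, then $\mu(\gamma,\beta)=\mu(\beta^\vee,\gamma^\vee)$.
\end{theorem}

\begin{proof}
The center of $\eH$ consists of the symmetric Laurent polynomials in the Bernstein generators $Y_i$, and $e_n(Y)=\pi^n$. By the factorization theorem of Lusztig and Xi (\cite{X}, \cite[\S6.1]{Bl}), the canonical basis of $\eH e^+$ consists of the vectors $s_\kappa(Y)c_\beta$, with $\kappa$ dominant and $\beta\in D$. Let $\chi$ be the character of the center with $\chi(e_n)=1$ and $\chi(e_i)=0$ for $0<i<n$. It takes integer values on the $s_\kappa$.

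The quotient $\overline M$ of $\eH e^+$ by $\ker\chi$ has basis $\{c_\beta:\beta\in D\}$. The element $\pi$ permutes this basis, since one of $\pi\beta$ and $\pi^{1-n}\beta$ lies in $D$. The $C'_i$ act as in a $W$-graph with integer edge weights, and the weights between vectors of equal degree are those of $\cinv$.

\emph{A form on $\overline M$.} Let $\flat$ be the anti-involution $T_w\mapsto T_{w^{-1}}$. For $x,y\in\eH e^+$ we have $x^\flat y=ze^+e^+$ for a central element $z$ over $\QQ(u)$. Put $(x,y)=\chi(z)$. Since $\chi\circ\flat=\chi$, this is a form on $\overline M$, and $(hx,y)=(x,h^\flat y)$.

Let $\langle\,,\rangle$ be the form on $\eH$ for which the $T_w$ are orthonormal. The canonical basis is orthonormal for it modulo $u^{-1}$. For $x=c_\beta$ and $y=c_\gamma$ we have $\langle s_\kappa c_\beta,c_\gamma\rangle=\langle s_\kappa e^+,ze^+\rangle$. So the coefficient of $s_\kappa$ in $z$ lies in $\delta_{\kappa,0}\delta_{\beta,\gamma}+u^{-1}\QQ[[u^{-1}]]$. Thus the $c_\beta$ are orthonormal for $(\,,)$ modulo $u^{-1}$. Any invariant form on $\overline M$ is a multiple of $(\,,)$, because $\overline M$ is generated by its one-dimensional space of $\He$-invariants.

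\emph{The dual module.} The anti-automorphism $\iota$ given by $T_i\mapsto-T_{n-i}^{-1}$ and $\pi\mapsto(-1)^{n-1}\pi$ commutes with $\flat$. It sends $C'_i$ to $[2]-C'_{n-i}$ and $Y_i$ to $Y_{n+1-i}$, so it fixes the center. Let $\overline M^\circ$ be the dual of $\overline M$, made into a left module through $\iota$. If $c_\beta=C'_w$, let $c^\circ_\beta$ be the dual basis vector multiplied by $(-1)^{\mathrm{length}(w)+(n-1)|\beta|}$.

Then $C'_ic^\circ_\beta=[2]c^\circ_\beta$ if $n-i\notin L(\beta)$. Otherwise $C'_ic^\circ_\beta$ is an integer combination of the $c^\circ_\gamma$ with $n-i\notin L(\gamma)$, and the coefficient is $\mu(\beta,\gamma)$ when $|\gamma|=|\beta|$. Also $\pi c^\circ_\beta=c^\circ_{\pi^{-1}\beta}$ when $\pi^{-1}\beta\in D$. The dual form on $\overline M^\circ$ is invariant, and the $c^\circ_\beta$ are orthonormal for it modulo $u^{-1}$.

\emph{Comparison.} The vector $c^\circ_{0^\vee}$ is $\He$-invariant and $\overline M^\circ$ has central character $\chi$. So there is a homomorphism $\phi:\overline M\to\overline M^\circ$ with $\phi(c_0)=c^\circ_{0^\vee}$. It commutes with the bar involutions that fix the two bases. It scales the form by a factor in $1+u^{-1}\QQ[[u^{-1}]]$, as we see by evaluating at $c_0$. So $\phi(c_\beta)$ has bar-invariant coefficients in $A$ and norm $1$ modulo $u^{-1}$. This forces it to be plus or minus a basis vector.

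We claim that $\phi(c_\beta)=c^\circ_{\beta^\vee}$. This property passes along rotations. Let $\beta\to\gamma$ be a Knuth move for the adjacent indices $i\in L(\beta)$ and $j\notin L(\beta)$. Modulo the vectors on which both $C'_i$ and $C'_j$ act by $[2]$, we have $C'_jc_\beta\equiv c_\gamma$ \cite[\S4]{KL}. By transposition, $C'_jc^\circ_{\beta^\vee}\equiv c^\circ_{\gamma^\vee}$. So the property also passes along Knuth moves, and the claim follows.

Now compare the matrices of $C'_i$ for some $i\in L(\gamma)\setminus L(\beta)$. This proves the theorem when $|\beta|=|\gamma|$. Otherwise both sides are zero.
\end{proof}

Thus $\vee$ reverses the order on the cells of $\cinv$. Each cellular subquotient $Z$ of $\cinv$ has a dual $Z^\vee$, whose $W$-graph is the transposed one with complementary descent sets. Combining this with Corollary \ref{c:SW} and \S\ref{ss:SW} gives the following.

\begin{corollary}
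Every Shimozono--Weyman column atom spans a cellular subquotient of $\cinv$.
\end{corollary}

\section{Copies of atoms}\label{s:copies}

\subsection{}
Fix a skew shape $\theta$ linking $\lambda$ to $\mu$, with $\bd$ and $\delta$ as in \S\ref{ss:data}. Write $G=G_\lambda$, and let $X=[G,U]$ be as in Theorem \ref{t:cyclic}. Let $(Q,P)$ be any linked pair in $\cinv$, and put $Z=[P,Q]$.

If $S\le T$ have the same degree, then Lemma \ref{l:sort}(c) gives $\sh(S)\gd\sh(T)$, with equality only if $S=T$. So by Corollary \ref{c:linked}, $Q$ and $P$ are the only cells of $Z$ in their degrees. The action on $Z$ thus gives a nonzero $\He$-linear map $\pH_\delta\otimes_\He V_\mu\to V_\lambda$. By Lemma \ref{l:chen} such a map is unique up to a scalar. Hence there is a scalar $c(Q,P)\ne0$ with
\begin{equation}\label{e:prop}
[c_P]\,hc_Q=c(Q,P)\,[c_G]\,hc_U,\qquad [c_P]\,xv_Q=c(Q,P)\,[c_G]\,xv_U
\end{equation}
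for all $h\in\pH$ and $x\in\Up$. By Theorem \ref{t:cyclic}, the functional $f(x)=[c_G]\,xv_U$ is the element of the dual canonical basis that is dual to some $b_0\in\BB$.

\begin{lemma}\label{l:real}
Up to a power of $u$, $f^2$ belongs to the dual canonical basis.
\end{lemma}

\begin{proof}
The structure constants of the dual canonical basis lie in $A_+$, so we may work at $u=1$. There $\mathbf X$ is the $\mathfrak{sl}_N[t]$-module $(\CC^N)^{\otimes n}\otimes_{\Sy_n}X$. In the same way, $\mathbf X\otimes\mathbf X$ is attached to $\Ind_{\Sy_n\times\Sy_n}^{\Sy_{2n}}X\boxtimes X$.

The functional $f^2$ is the matrix coefficient of $v_U\otimes v_U$ and $[c_G]\otimes[c_G]$. The former is a lowest weight vector, and the latter kills the images of the $F_j$. So $f^2$ comes from an $\Sy_{2n}$-map $\CC[y_1,\dots,y_{2n}]_{2\delta}\otimes V_{2\mu}\to V_{2\lambda}$. The data $(2\lambda,\bd)$ have invariants $2\mu$ and $2\delta$. Let $f_2$ be their analogue of $f$. Lemma \ref{l:chen} gives $f^2=kf_2$, and $k$ is a positive integer.

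If $a$ is maximal with $f(E_i^{(a)}\,\cdot)\ne0$, then $f(E_i^{(a)}\,\cdot)$ is again in the dual canonical basis \cite[Theorem 14.3.2]{L3}. Its square is $f^2(E_i^{(2a)}\,\cdot)$ by the Leibniz rule. Iterating, we find a monomial in divided powers on which $f^2$ takes the value $1$. Since $f_2$ takes an integer value there, $k=1$.
\end{proof}

Apply Theorem \ref{t:cyclic} to $1^n$ and $\bd=(1,\dots,1)$. It shows that $\mathbf R_{1^n}$ has a good generator $v_0$. So each basis vector is $c_\bt=b_\bt v_0$ for a unique $b_\bt\in\BB$, and the other elements of $\BB$ span the annihilator of $v_0$. By Lusztig's positivity theorem \cite[Theorem 14.4.13]{L3},
\begin{equation}\label{e:pos}
[c_\bs]\,bc_\bt=[b_\bs]\,bb_\bt\in A_+\qquad(b\in\BB).
\end{equation}

\begin{proposition}\label{p:one}
We have $c(Q,P)=1$. Each member of a linked pair in $\cinv$ determines the other.
\end{proposition}

\begin{proof}
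First we show that $c(Q,P)$ does not depend on $u$. Choose a shortest word $h$ in the $C'_i$ and $\pi$ with $[c_G]hc_U\ne0$. By \eqref{e:prop} it is also a shortest word with $[c_P]hc_Q\ne0$. Both coefficients are sums over paths in a $W$-graph. If a contributing path used a factor $[2]$, we could delete that letter from $h$, by positivity. So both coefficients are integers, and $c(Q,P)\in\QQ$. As $c(Q,P)=[c_P]b_0v_Q\in A_+$, it is a positive integer.

We now use the quiver Hecke algebras of the cyclic quiver over $\CC$. By \cite{VV}, their self-dual simple modules $L(b)$ are indexed by $b\in\BB$, and $[b]b_1b_2$ is the graded multiplicity of $L(b_1)\boxtimes L(b_2)$ in the restriction of $L(b)$. Moreover these algebras are graded Morita equivalent to nonnegatively graded algebras with semisimple degree zero part, and the $L(b)$ are concentrated in degree zero there.

Let $\mathcal L$ be the component of the restriction of $L(b_P)$ whose first factor has the weight of $b_0$. Suppose $L(b_1)\boxtimes L(b_2)$ is a composition factor of $\mathcal L$. The annihilator of $v_0$ is a left ideal spanned by part of $\BB$, so $b_2=b_\bt$ for a tabloid $\bt\succeq P$. Its weight is the reverse of $\mu$ and its degree is $\deg P-\delta$. By Corollary \ref{c:linked}, $c_\bt=v_{Q'}$ for a linked pair $(Q',P)$. By \eqref{e:prop} and \eqref{e:pos}, $b_1=b_0$ and the graded multiplicity is $c(Q',P)$.

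All composition factors of $\mathcal L$ thus lie in degree zero, so $\mathcal L$ is semisimple. Writing $L_Q$ for the simple module attached to $v_Q$, adjunction gives
\[
\dim\Hom\bigl(L(b_0)\circ L_Q,\,L(b_P)\bigr)=c(Q,P).
\]
By Lemma \ref{l:real}, $L(b_0)\circ L(b_0)$ is simple. In this situation $L(b_0)\circ L$ has a simple head for every simple $L$, and this head determines $L$ \cite[\S3.1]{KKKO}. The proposition follows.
\end{proof}

\begin{lemma}\label{l:phi}
There is an $\pH$-linear map $\phi:X\to Z$ that restricts to the isomorphism of cells $U\to Q$. Its matrix has entries in $\NN$ and no zero row. If $v_Q$ is good in $\mathbf Z$, then $\phi$ is an isomorphism of modules with basis.
\end{lemma}

\begin{proof}
The annihilator of $v_U$ is spanned by elements $b\in\BB$. For such $b$, \eqref{e:prop} gives $[c_P]xbv_Q=0$ for all $x\in\Up$. By \eqref{e:pos}, $bv_Q$ is an $A_+$-combination of basis vectors of $\mathbf Z$, and these all satisfy $\bt\succeq P$. Positivity forces $bv_Q=0$ in $\mathbf Z$. So $\phi(xv_U)=xv_Q$ defines a $\Up$-linear map $\mathbf X\to\mathbf Z$. Its entries are bar-invariant elements of $A_+$.

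The $F_j$ kill both $v_U$ and $v_Q$, so they commute with $\phi$. Every basis vector of $\mathbf Z$ occurs in a monomial in the $E_i$ and $F_j$ applied to $v_Q$. Moving the $F_j$ to the right shows that it occurs in $\Up v_Q$. So $\phi$ has no zero row. Restricting to weight $\omega$ gives an $\pH$-linear map $X\to Z$.

To see that the entries are constant, we adapt the proof that Lusztig's $a$-function is monotone \cite{L2}. Let $k(\gamma)$ be the largest degree in $u$ of an entry in row $\gamma$. Suppose $\phi_{\gamma\beta}\ne0$ and $i\notin L(\gamma)$. Then $i\notin L(\beta)$, since otherwise $\phi(c_\beta)$ would be a $[2]$-eigenvector of $C'_i$. So $C'_ic_\beta$ has integer coefficients. Comparing the two sides of $\phi(C'_ic_\beta)=C'_i\phi(c_\beta)$ and using positivity, we get $k(\gamma')\ge k(\gamma)$ for every $c_{\gamma'}$ occurring in $C'_ic_\gamma$. Likewise $k(\pi\gamma)\ge k(\gamma)$ when $c_{\pi\gamma}\in Z$. Such steps lead from any $\gamma$ to the cell $P$. There $k=0$, because $\phi$ restricts to $c(Q,P)=1$ times the isomorphism $G\to P$. By bar-invariance all entries are constant.

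Finally, \eqref{e:prop} shows that $bv_U\ne0$ implies $bv_Q\ne0$. So if $v_Q$ is good, $\phi$ is a bijection of bases.
\end{proof}

\subsection{}
The \emph{Chen--Haiman module} of $\theta$ is the smallest graded quotient of $R\otimes\Ind_{\Sy_\mu}^{\Sy_n}\CC$ that contains the copy of $V_\lambda$ in degree $\delta$. We can now state the main result.

\begin{theorem}\label{t:main}
Let $\theta=\Theta/\nu$ link $\lambda$ to $\mu$, and put $\delta=|\nu|$.
\begin{enumerate}
\item[(a)] There is a unique $U$ such that $(U,G_\lambda)$ is linked. The Chen atom of $\theta$ is the set of cells of $[G_\lambda,U]$.
\item[(b)] At $u=1$, $[G_\lambda,U]$ is the Chen--Haiman module, with degrees shifted by $\deg U$. Its character is the Catalan function of Theorem \ref{t:char}.
\item[(c)] Let $Q$ and $P$ be cells of $\cinv$ of shapes $\mu$ and $\lambda$. The following are equivalent:
\begin{enumerate}
\item[(i)] $P\le Q$ and $\deg P-\deg Q=\delta$;
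\item[(ii)] $Q$ is the only cell $\ge P$ of shape $\gd\mu$ and degree $\ge\deg P-\delta$;
\item[(iii)] $P$ is the only cell $\le Q$ of shape $\ld\lambda$ and degree $\le\deg Q+\delta$.
\end{enumerate}
\item[(d)] If these conditions hold, then $[P,Q]\cong[G_\lambda,U]$ as $\pH$-modules with basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorems \ref{t:cap} and \ref{t:cyclic} and Proposition \ref{p:one}. Part (c) follows from Corollary \ref{c:linked} and Proposition \ref{p:one}.

For (b), every basis vector of $X$ is $bv_U$ for some $b\in\BB$. So at $u=1$ the module $X$ is generated by $v_U$, which is fixed by a Young subgroup of type $\mu$. Hence it is a graded quotient of $R\otimes\Ind_{\Sy_\mu}^{\Sy_n}\CC$. It is also a submodule of $R_\lambda$, and every nonzero graded submodule of $R_\lambda$ contains the copy of $V_\lambda$ in degree $n(\lambda)$ \cite[\S\S1, 7]{Bl}. So it is the smallest quotient containing this copy.

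For (d), the transpose of $\theta$ links $\mu'$ to $\lambda'$ with the same $\delta$. Let $X'=[G_{\mu'},U']$ be its Chen atom. We first show that $X'^\vee\cong X$.

The skew shape with columns of lengths $\mu'$ in disjoint rows links $1^n$ to $\mu$. The top cell $U_0$ of its atom has shape $\mu$ and degree $\binom n2-n(\mu')$. The only tableau of shape $\mu'$ and degree $n(\mu')$ is $G_{\mu'}$, so $U_0=(G_{\mu'})^\vee$. By Theorem \ref{t:dual}, $X'^\vee=[U'^\vee,U_0]$. This is a cellular quotient of $[G_{1^n},U_0]$, so $v_{U_0}$ is good in it by Theorem \ref{t:cyclic}. The pair $(U_0,U'^\vee)$ is linked for $\theta$, and Lemma \ref{l:phi} gives $X'^\vee\cong X$ as modules with basis.

Now let $(Q,P)$ be linked and $Z=[P,Q]$. Then $(P^\vee,Q^\vee)$ is linked for the transpose of $\theta$. Lemma \ref{l:phi} gives maps $\phi:X\to Z$ and $\phi':X'\to Z^\vee$. Since $\phi'$ does not involve $u$, it commutes separately with the descent part and the edge part of each $C'_i$. By Theorem \ref{t:dual}, its transpose is therefore an $\pH$-linear map $\psi:Z\to X'^\vee\cong X$. The matrix of $\psi$ has entries in $\NN$ and no zero column.

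On the cell $Q$, the map $\psi$ is $c(P^\vee,Q^\vee)=1$ times the isomorphism $Q\to U$. So $\psi\phi$ fixes a generator of $X$, and $\psi\phi=1$. For each basis vector $\gamma$ of $Z$ there are $\beta,\beta'$ with $\phi_{\gamma\beta}\ne0$ and $\psi_{\beta'\gamma}\ne0$. By nonnegativity, any such pair has $\beta=\beta'$. So $\beta$ is determined by $\gamma$. The equations $\sum_\gamma\psi_{\beta\gamma}\phi_{\gamma\beta}=1$ now show that $\phi$ is a permutation matrix.
\end{proof}

An isomorphism of modules with basis preserves shapes, the order on cells, and the differences of degree between comparable cells. So (c) and (d) hold in every copy of a cellular subquotient of $\cinv$. This is the generality in which they are conjectured in \cite[\S9.8]{Bl}.

Finally, let $\lambda$ be $k$-bounded and take $d_i=k+1-\lambda_i$. The resulting $\Theta$ is the outer shape of the $k$-skew diagram of $\lambda$, and $H(\Psi;\lambda)$ is the $k$-Schur function \cite{BMPS}. By Theorem \ref{t:cyclic} and the uniqueness of $U$, the atom $\At(\lambda,\bd)$ is the Chen atom of this diagram.

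\begin{corollary}
The $k$-atom of $\lambda$ is an interval of cells of $\cinv$, and its character is the $k$-Schur function $s^{(k)}_\lambda$.
\end{corollary}

\begin{thebibliography}{BMPS}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[Bl]{Bl} J. Blasiak, Cyclage, catabolism, and the affine Hecke algebra, \emph{Adv. Math.} 228 (2011), 2292--2351. Numbering follows the January 2010 version, arXiv:1001.1569.

\bibitem[BMP]{BMP} J. Blasiak, J. Morse, and A. Pun, Demazure crystals and the Schur positivity of Catalan functions, \emph{Invent. Math.} 236 (2024), 483--547.

\bibitem[BMPS]{BMPS} J. Blasiak, J. Morse, A. Pun, and D. Summers, Catalan functions and $k$-Schur positivity, \emph{J. Amer. Math. Soc.} 32 (2019), 921--963.

\bibitem[Ch]{Ch} L.-C. Chen, \emph{Skew-linked partitions and a representation-theoretic model for $k$-Schur functions}, Ph.D. thesis, UC Berkeley, 2010.

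\bibitem[GP]{GP} A. M. Garsia and C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, \emph{Adv. Math.} 94 (1992), 82--138.

\bibitem[Jo]{Jo} A. Joseph, A decomposition theorem for Demazure crystals, \emph{J. Algebra} 265 (2003), 562--578.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim, and S.-j. Oh, Simplicity of heads and socles of tensor products, \emph{Compos. Math.} 151 (2015), 377--396.

\bibitem[KMN]{KMN} S.-J. Kang, M. Kashiwara, K. Misra, T. Miwa, T. Nakashima, and A. Nakayashiki, Affine crystals and vertex models, \emph{Internat. J. Modern Phys. A} 7, Suppl. 1A (1992), 449--484.

\bibitem[K1]{K1} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993), 839--858.

\bibitem[K2]{K2} M. Kashiwara, Crystal bases of modified quantized enveloping algebra, \emph{Duke Math. J.} 73 (1994), 383--413.

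\bibitem[Ka1]{Ka1} S. Kato, A geometric realization of Catalan functions, preprint, 2023.

\bibitem[Ka2]{Ka2} S. Kato, Categorification of $k$-Schur functions and refined Macdonald positivity, arXiv:2505.23202.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, \emph{Invent. Math.} 53 (1979), 165--184.

\bibitem[KP]{KP} D. Kim and P. Pylyavskyy, Sign insertion and Kazhdan--Lusztig cells of affine symmetric groups, arXiv:2011.00381.

\bibitem[Kn]{Kn} F. Knop, Composition Kostka functions, arXiv:math/0403072.

\bibitem[LaLM]{LaLM} V. Lakshmibai, P. Littelmann, and P. Magyar, Standard monomial theory for Bott--Samelson varieties, \emph{Compositio Math.} 130 (2002), 293--318.

\bibitem[LLM]{LLM} L. Lapointe, A. Lascoux, and J. Morse, Tableau atoms and a new Macdonald positivity conjecture, \emph{Duke Math. J.} 116 (2003), 103--146.

\bibitem[Li]{Li} P. Littelmann, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras, \emph{Invent. Math.} 116 (1994), 329--346.

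\bibitem[L1]{L1} G. Lusztig, Hecke algebras and Jantzen's generic decomposition patterns, \emph{Adv. Math.} 37 (1980), 121--164.

\bibitem[L2]{L2} G. Lusztig, Cells in affine Weyl groups, \emph{Adv. Stud. Pure Math.} 6 (1985), 255--287.

\bibitem[L3]{L3} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[L4]{L4} G. Lusztig, Aperiodicity in quantum affine $\mathfrak{gl}_n$, \emph{Asian J. Math.} 3 (1999), 147--177.

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, Geometric construction of the global base of the quantum modified algebra of $\widehat{\mathfrak{gl}}_N$, \emph{Transform. Groups} 5 (2000), 351--360.

\bibitem[SW]{SW} M. Shimozono and J. Weyman, Graded characters of modules supported in the closure of a nilpotent conjugacy class, \emph{European J. Combin.} 21 (2000), 257--288.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, Canonical bases and KLR-algebras, \emph{J. Reine Angew. Math.} 659 (2011), 67--100.

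\bibitem[X]{X} N. Xi, The based ring of the lowest two-sided cell of an affine Weyl group, \emph{J. Algebra} 134 (1990), 356--368.

\end{thebibliography}
\end{document}
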